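\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=false]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{introleft}{Theorem \ref{thm:left}}
\newtheorem*{introright}{Theorem \ref{thm:right}}
\newtheorem*{introindex}{Theorem \ref{thm:index}}
\newtheorem*{introgroups}{Corollary \ref{cor:groups}}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\phi}{\varphi}
\let\epsilon\varepsilon
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
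\newcommand{\cC}{\mathcal{C}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfl}{\mathbf{l}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\DeclareMathOperator{\Bd}{B}
\DeclareMathOperator{\CB}{CB}
\DeclareMathOperator{\Cpt}{K}
\DeclareMathOperator{\OM}{OM}
\DeclareMathOperator{\HM}{HM}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ind}{ind}

\title{Left and right adjoints of Haagerup tensor product functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary operator bimodule $F$ over $C^*$-algebras $A$ and $B$, we determine when the Haagerup tensor product with $F$ has a left adjoint and when it has a right adjoint. A left adjoint exists if and only if $A$ acts by $B$-nuclear operators; this extends a theorem of Crisp about $C^*$-correspondences. A right adjoint exists if and only if the bidual of $F$ is isomorphic to a Hilbert $C^*$-module over the bidual of $A$. For $C^*$-correspondences the second condition amounts to finiteness of a Pimsner--Popa index, and this settles a problem left open by Crisp. As an application, induction and restriction for a closed subgroup of a locally compact group have right adjoints, on operator modules or on unitary representations, exactly when the subgroup has finite index.
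\end{abstract}

\maketitle

\section{Introduction}

Frobenius reciprocity for finite groups is a special case of a fact about rings: tensoring with an $A$-$B$ bimodule always has a right adjoint, and it has a left adjoint precisely when the bimodule is finitely generated and projective over $B$. Induction and restriction of unitary representations of locally compact groups are still given by tensor products \cite{Rieffel}, but they often have no adjoints.

Crisp and Higson \cite{CH} found that a left adjoint can sometimes be recovered by enlarging the category $\HM(A)$ of Hilbert space representations of a $C^*$-algebra $A$ to the category $\OM(A)$ of operator modules and completely bounded module maps. An operator $A$-$B$ bimodule $F$ and its adjoint bimodule $F^*=\{f^*\mid f\in F\}$ define functors
\[
\cF:\OM(B)\xrightarrow{\,F\otimes^h_B\,}\OM(A)\qquad\text{and}\qquad
\cF^*:\OM(A)\xrightarrow{\,F^*\otimes^h_A\,}\OM(B),
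\]
where $\otimes^h$ is the Haagerup tensor product.

Suppose that $F$ is a $C^*$-correspondence, that is, a right Hilbert $C^*$-module over $B$ with a nondegenerate $*$-representation of $A$ by adjointable operators. Completing \cite[Theorem 2.17]{CH}, Crisp \cite[Theorem 3.1]{Crisp} proved that $\cF$ has a left adjoint if and only if $A$ acts by $B$-compact operators, and if and only if $\cF^*$ has a strongly continuous right adjoint. The left adjoint of $\cF$ is then $\cF^*$. His proof relies on the inner product, through an approximate unit for the algebra $\Cpt_B(F)$ of compact operators. He left open the problem of deciding when $\cF$ has a right adjoint.

In this paper we decide the existence of both adjoints for every operator bimodule. No inner product is assumed, and no continuity is required of the adjoint.

Let $F^\vee$ be the space of completely bounded right $B$-module maps $F\to B$. Call an operator on $F$ \emph{$B$-nuclear} if it comes from an element of $F\otimes^h_BF^\vee$, where $f\otimes\phi$ acts by $g\mapsto f\phi(g)$.

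\begin{introleft}
The functor $\cF$ has a left adjoint if and only if $A$ acts on $F$ by $B$-nuclear operators. For $\sigma$-unital $A$, this holds if and only if the right operator $B$-module $F$ is isomorphic to a Hilbert $C^*$-module on which the elements of $A$ act as compact operators.
\end{introleft}

The theorem applies to bimodules that are not isomorphic to any $C^*$-correspondence, and its second assertion is false without $\sigma$-unitality (Examples \ref{ex:derivation} and \ref{ex:corkscrew}). The criterion for a right adjoint involves only the left module structure. We use double primes for biduals.

\begin{introright}
The functor $\cF$ has a right adjoint if and only if $\cF^*$ carries $\HM(A)$ into $\HM(B)$ up to isomorphism, and if and only if $F''$ is isomorphic to a left Hilbert $C^*$-module over $A''$.
\end{introright}

For a $C^*$-correspondence with left action $\alpha$, this criterion can be turned into an inequality. Let $\kappa(F)\in[0,\infty]$ be the infimum of the constants $c$ with the following property: for all $n$ and all positive $k_1,\dots,k_n\in\Cpt_B(F)$ there are positive $a_1,\dots,a_n\in A$ such that
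\begin{equation}\label{eq:kappa}
k_i\leq\alpha(a_i)\quad(1\le i\le n)\qquad\text{and}\qquad
\Big\|\sum a_i\Big\|\leq c\,\Big\|\sum k_i\Big\|.
\end{equation}

\begin{introindex}
For a nonzero $C^*$-correspondence $F$, each of the following is equivalent to the existence of a right adjoint to $\cF$:
\begin{enumerate}[--]
\item the restriction of $\cF$ to Hilbert space representations has an adjoint;
\item $\kappa(F)<\infty$;
\item there is a normal conditional expectation of finite Pimsner--Popa index from $\Cpt_B(F)''$ onto $\alpha(A'')$.
\end{enumerate}
The smallest index of such an expectation is $\kappa(F)$.
\end{introindex}

Finite index has been related to adjunction before. Bartels, Douglas and Henriques \cite{BDH} treat bimodules over von Neumann algebras with finite-dimensional centres, and Kajiwara, Pinzari and Watatani \cite{KPW} treat $C^*$-correspondences. The closest result is due to Clare, Crisp and Higson \cite[Theorem 3.15]{CCH}: if $F^*$ is isomorphic to a $C^*$-correspondence, then $\cF$ has an adjoint on Hilbert space representations. That sufficient condition is not necessary (Example \ref{ex:point}).

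Crisp showed that induction and restriction of unitary representations have no adjoints for a subgroup $H\subseteq G$ of infinite index when $G$ is compact or $H$ is normal. He left the general case undecided \cite[Section 4.2.2]{Crisp}. It follows quickly from Theorem \ref{thm:index}.

\begin{introgroups}
Let $H$ be a closed subgroup of a locally compact group $G$. Each of $\Ind_H^G$ and $\Res^G_H$ has a right adjoint on operator modules if and only if it has an adjoint on unitary representations, and if and only if $[G:H]<\infty$.
\end{introgroups}

We also find that parabolic induction of operator modules does have a right adjoint (Corollary \ref{cor:parabolic}), although by \cite[Section 4.4]{Crisp} it has no strongly continuous one.

The necessity arguments in Theorems \ref{thm:left} and \ref{thm:right} share one step. An adjunction gives, at first, only Banach space estimates. These force the identity maps of certain operator spaces to factor approximately through Hilbert spaces, and Lemma \ref{lem:column} converts the factorisations into estimates for all matrix norms. The use of approximate factorisation through column spaces and column modules is borrowed from the work of Blecher \cite{Blecher} and of Blecher, Muhly and Paulsen \cite{BMP} on rigged modules and Morita equivalence. The conditional expectation in Theorem \ref{thm:index} is constructed in the appendix.

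\section{Preliminaries on operator modules and column spaces}

Our general references are \cite{BLM} for operator spaces, \cite{Takesaki} for von Neumann algebras and \cite{MacLane} for categories.

\subsection{Notation}

Throughout, $A$ and $B$ are $C^*$-algebras and $F$ is an operator $A$-$B$ bimodule, nondegenerate on both sides, with left action $\alpha:A\to\CB(F,F)$. The objects of $\OM(A)$ are the nondegenerate left operator $A$-modules. An \emph{isomorphism} is a completely bounded map with a completely bounded inverse. Approximate units are contractive. By Cohen's factorisation theorem, $A\cdot X=\{ax\mid a\in A,\ x\in X\}$ is a closed submodule of any Banach $A$-module $X$.

Hilbert spaces carry their column operator space structure, so that $\HM(A)$ is a full subcategory of $\OM(A)$. The one exception is $R$, which denotes $\ell^2$ with its row structure and standard basis $(e_j)$. We call an operator space \emph{columnar} if it is isomorphic to a column Hilbert space.

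We write $X^*$ for the adjoint of an operator space, $X'$ for its dual, and $C_n(X)$ and $R_n(X)$ for the columns and rows of length $n$ over $X$. Primes never denote commutants: the commutant of $A$ on $H$ is $\Bd_A(H)$. For rectangular matrices we put $x\odot y=[\sum_kx_{ik}\otimes y_{kj}]$. The products with $\|x\|,\|y\|\le1$ are dense in the unit ball of each matrix space over a Haagerup tensor product. A bilinear map is \emph{multiplicatively bounded} if it extends to a completely bounded map on the Haagerup tensor product.

\subsection{Standard results}

We shall use the following facts.

\begin{enumerate}[\rm(F1)]
\item One has $\CB(K,H)=\Bd(K,H)$ for Hilbert spaces $K$ and $H$, and also $\CB(R_n(\C),X)=C_n(X)$ and $X\otimes^hR_n(\C)=R_n(X)$, all completely isometrically. Passing to duals, or to adjoints, exchanges column and row Hilbert spaces \cite[Chapter 1]{BLM}.

\item One has $\CB(X,\CB(Y,Z))=\CB(Y,\CB(X,Z))$. The natural map from $\CB(X\otimes^hY,Z)$ into this space is completely contractive, and it is a surjective complete isometry when $X$ is a row Hilbert space \cite[Section 1.5]{BLM}. In particular $\CB_A(F,H)=(H^*\otimes^h_AF)'$ for $H\in\HM(A)$.

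\item A bilinear map $X\times Y\to\Bd(K,H)$ is multiplicatively bounded if and only if it has the form $(x,y)\mapsto\sigma(x)\tau(y)$, where $\sigma:X\to\Bd(\cH,H)$ and $\tau:Y\to\Bd(K,\cH)$ are completely bounded and $\cH$ is a Hilbert space \cite[Theorem 1.5.7]{BLM}.

\item Every $Y\in\OM(A)$ is completely isometric to a submodule of $\Bd(K,H)$ for some Hilbert space $K$ and some $H\in\HM(A)$ \cite[Theorem 3.3.1]{BLM}. Taking biduals gives an embedding of $Y''$ of the same kind which is weak$^*$ continuous and $A''$-linear.

\item For Hilbert $C^*$-modules the Haagerup and interior tensor products agree, and $Z\otimes^h_BZ^*=\Cpt_B(Z)$ for every right Hilbert $C^*$-module $Z$ \cite[Theorem 8.2.11, Corollary 8.2.15]{BLM}.

\item A nondegenerate completely bounded homomorphism from a $C^*$-algebra into $\Bd(H)$ is similar to a $*$-homomorphism \cite{Haagerup}. Hence every columnar object of $\OM(A)$ is isomorphic to an object of $\HM(A)$.
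\end{enumerate}

The next lemma lets us work with actions that are not contractive. It has an evident right-handed version.

\begin{lemma}\label{lem:renorm}
Let $X$ be an operator space with a multiplicatively bounded left action of $A$. Multiplication is an isomorphism from the operator module $A\otimes^h_AX$ onto $A\cdot X$.
\end{lemma}

\begin{proof}
Let $(a_\lambda)$ be an approximate unit. The complete contractions $x\mapsto a_\lambda\otimes x$ converge pointwise on $A\cdot X$ to the inverse map $ax\mapsto a\otimes x$.
\end{proof}

\subsection{Recognising column spaces}

\begin{lemma}\label{lem:rowcol}
Let $V$ be an operator space, $\cH$ a Hilbert space, and $u:V\to\cH$ and $v:\cH\to V$ linear maps.
\begin{enumerate}[\rm(a)]
\item If $\sum\|u(x_j)\|^2\le c^2\|x\|^2$ for all $n$ and all $x\in C_n(V)$, then $\|u\|_\cb\le c$.
\item If $\|[v(\xi_1),\dots,v(\xi_r)]\|\le c$ for all finite orthonormal families $(\xi_k)$, then $\|v\|_\cb\le c$.
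\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in M_n(V)$, the norm of $u(x)$ is the supremum of the norms of the columns $u(x\gamma)$ over unit vectors $\gamma\in\C^n$. This proves (a). For (b), write $x\in M_n(\cH)$ as $\sum\xi_k\otimes\gamma_k$ with $(\xi_k)$ orthonormal and $\gamma_k\in M_n$. The block column $(\gamma_k)_k$ has norm $\|x\|$, and $v(x)$ is the product of the block row $[v(\xi_k)\otimes1_n]_k$ with this column.
\end{proof}

The following is a variant of a lemma from \cite{BMP}; compare \cite[Lemma 2.1]{BK}. The point for us is that the maps $u_\lambda$ need only be bounded.

\begin{lemma}\label{lem:column}
Let $V$ be an operator space. Suppose that there is a constant $c$ such that, for every $n$, the identity of $C_n(V)$ is the point-norm limit of a net of compositions
\[
C_n(V)\xrightarrow{\ u_\lambda\ }\cH_\lambda\xrightarrow{\ v_\lambda\ }C_n(V),
\qquad\|u_\lambda\|\le c,\quad\|v_\lambda\|_\cb\le1,
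\]
where the $\cH_\lambda$ are Hilbert spaces. Then $V$ is columnar.
\end{lemma}

\begin{proof}
Take limits along an ultrafilter containing the tails of the net. Then $|x|_n=\lim\|u_\lambda x\|$ is a Hilbert space norm on $C_n(V)$, and $\|x\|\le|x|_n\le c\|x\|$. Let $\cH$ be the Hilbert space $(V,|\cdot|_1)$. If $\xi_1,\dots,\xi_r$ are orthonormal in $\cH$, then
\[
\|[\xi_1,\dots,\xi_r]\|_{R_r(V)}
=\lim\|[v_\lambda u_\lambda\xi_k]_k\|
\le\lim\big\|[\langle u_\lambda\xi_k|u_\lambda\xi_l\rangle]_{k,l}\big\|^{1/2}=1.
\]
So the identity $\cH\to V$ is completely contractive, by Lemma \ref{lem:rowcol}(b).

For $x\in C_n(V)$ let $x^{(j)}$ be the column obtained by replacing every entry but the $j$th by zero. The parallelogram law gives
\[
\sum_j|x_j|_1^2\le c^2\sum_j|x^{(j)}|_n^2
=\frac{c^2}{2^n}\sum_{\pm}\Big|\sum_j\pm x^{(j)}\Big|_n^2\le c^4\|x\|^2.
\]
So the identity $V\to\cH$ is completely bounded, by Lemma \ref{lem:rowcol}(a).
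\end{proof}

\subsection{Units and counits}\label{subsec:units}

Adjoints are meant in the ordinary sense of category theory. If $\cF$ has a left adjoint $\cL$ with unit $\eta$, then
\begin{equation}\label{eq:unit}
\CB_B(\cL Y,X)\to\CB_A(Y,\cF X),\qquad t\mapsto(\id_F\otimes t)\circ\eta_Y
\end{equation}
is a bounded linear bijection. As observed in \cite[Section 2.6]{Crisp}, its inverse is therefore bounded, with a bound that may depend on $X$ and $Y$. If $\cF$ has a right adjoint $\cR$ with counit $\epsilon$, the same applies to
\begin{equation}\label{eq:counit}
\CB_B(X,\cR Y)\to\CB_A(\cF X,Y),\qquad t\mapsto\epsilon_Y\circ(\id_F\otimes t).
\end{equation}

\section{Existence of adjoints}

\subsection{Left adjoints}

The space $F^\vee$ of completely bounded right $B$-module maps $F\to B$ is a $B$-$A$ bimodule under $(b\phi a)(f)=b\phi(af)$. It is a left operator $B$-module, possibly degenerate, but it need not be a right operator $A$-module. The formula
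\[
\Theta:F\otimes^h_BF^\vee\to\CB(F,F),\qquad\Theta(f\otimes\phi)g=f\phi(g)
\]
defines a complete contraction, because $F$ is a right operator $B$-module. The operators in its range are the \emph{$B$-nuclear} ones.

\begin{theorem}\label{thm:left}
For every nondegenerate operator $A$-$B$ bimodule $F$, the following are equivalent:
\begin{enumerate}[\rm(a)]
\item The functor $\cF:\OM(B)\to\OM(A)$ has a left adjoint.
\item The bimodule $F^\dagger=B\cdot F^\vee\cdot A$ is isomorphic to an operator bimodule, and $Y\mapsto F^\dagger\otimes^h_AY$ is left-adjoint to $\cF$.
\item The operator $\alpha(a)$ is $B$-nuclear for every $a\in A$.
\end{enumerate}
If $A$ is $\sigma$-unital, they are also equivalent to:
\begin{enumerate}[\rm(a)]\setcounter{enumi}{3}
\item There is an isomorphism of right operator $B$-modules from $F$ to a Hilbert $C^*$-module which carries every $\alpha(a)$ to a compact operator.
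\end{enumerate}
\end{theorem}

Suppose that $F$ is a $C^*$-correspondence and that $(k_\lambda)$ is an approximate unit for $\Cpt_B(F)$. Then $k_\lambda T\to T$ in norm for every $B$-nuclear $T$. Together with (F5), this shows that an adjointable operator is $B$-nuclear if and only if it is compact, and we recover Crisp's criterion.

\begin{example}\label{ex:derivation}
In (d) one cannot ask for the action to preserve adjoints. Let $A=B=\Cpt(\ell^2)+\C1$, and let $\delta$ be the outer derivation given by the commutator with a bounded operator not in $A$. Let $A$ act on $F=C_2(A)$ through
\[
a\mapsto\begin{pmatrix}a&\delta(a)\\0&a\end{pmatrix}.
\]
After renorming by Lemma \ref{lem:renorm}, $F$ is an operator bimodule satisfying (d). Suppose it were isomorphic to a $C^*$-correspondence. For $x=(1,0)$ the map $a\mapsto xa$ is bounded below, so $\langle x|x\rangle$ would be invertible. The sub-bimodule $xA$ would then have an orthogonal complement, which would be a sub-bimodule. The unique vector $y=(t,1)$ in the complement would satisfy $ay=ya$ for all $a$, making $\delta$ inner.
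\end{example}

\begin{proof}[Proof of Theorem \ref{thm:left}]
Clearly (b) implies (a).

\medskip\noindent\emph{Proof that \textup{(a)} implies \textup{(c)}.}
Let $\cL$ be a left adjoint with unit $\eta$, and denote the inverse of \eqref{eq:unit} by $s\mapsto\hat s$. Fix $K\in\HM(B)$ on which $B$ acts completely isometrically, and put $V=F\otimes^h_BK$.

We first show that $V$ is columnar. Let $Y=A\otimes^hR$. For $x\in C_n(V)$ define $s_x\in\CB_A(Y,V)$ by $s_x(a\otimes e_j)=ax_j$, where $x_j=0$ for $j>n$. By (F1) we have $\|s_x\|_\cb\le\|x\|$. Thus $\hat s_x:\cL Y\to K$ satisfies $\|\hat s_x\|_\cb\le c_0\|x\|$, with $c_0$ independent of $n$.

Let $a\in A$ be a contraction and let $\delta>0$. The column $(a\otimes e_j)_{j\le n}$ has norm $\|a\|$ in $C_n(Y)$. Its image under $\eta_Y$ is therefore within $\delta$ of some $\bff\odot\bfl$, where
\[
\bff\in M_{n,m}(F),\quad\|\bff\|\le1,\qquad
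\bfl\in C_m(\cL Y),\quad\|\bfl\|\le\|\eta_Y\|_\cb.
\]
Define $u:C_n(V)\to K^m$ by $u(x)=\hat s_x(\bfl)$, and $v:K^m\to C_n(V)$ by $v(\zeta)=\bff\odot\zeta$. Then $\|u\|\le c_0\|\eta_Y\|_\cb$ and $\|v\|_\cb\le1$. Since $vu(x)=(\id_F\otimes\hat s_x)(\bff\odot\bfl)$ and $(\id_F\otimes\hat s_x)\eta_Y=s_x$, we have
\[
\|vu(x)-ax\|\le c_0\delta\|x\|.
\]
Let $a$ run through an approximate unit and let $\delta\to0$. Lemma \ref{lem:column} shows that $V$ is columnar.

Now put $L=\cL A$. For $X\in\OM(B)$ and $x\in\cF X$, let $t_x\in\CB_B(L,X)$ be the unique map such that
\begin{equation}\label{eq:tx}
(\id_F\otimes t_x)\,\eta_A(a)=ax\qquad(a\in A).
\end{equation}
For each $X$ the map $x\mapsto t_x$ is bounded and linear. Uniqueness gives
\begin{equation}\label{eq:natural}
t_{(\id_F\otimes r)x}=r\circ t_x
\end{equation}
for every morphism $r$ with domain $X$.

Take $X=K\otimes^hR$, so that $\cF X=V\otimes^hR$ contains every $R_n(V)$. Applying \eqref{eq:natural} to the coordinate inclusions $K\to X$ shows that $t_{[x_1,\dots,x_n]}=[t_{x_1},\dots,t_{x_n}]$. So the map
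\[
V\to\CB(L,K),\qquad x\mapsto t_x
\]
is uniformly bounded on rows. As $V$ is columnar, it is completely bounded by Lemma \ref{lem:rowcol}(b).

For $f\in F=\cF B$ and $\zeta\in K$, apply \eqref{eq:natural} to $b\mapsto b\zeta$ to get $t_{f\otimes\zeta}(l)=t_f(l)\zeta$. By (F2), it follows that $f\mapsto t_f$ is completely bounded from $F$ into
\[
\CB(K,\CB(L,K))=\CB(L,\Bd(K)),
\]
and hence into $\CB(L,B)$. Using (F2) again, $j(l)(f)=t_f(l)$ defines a completely bounded left $B$-module map $j:L\to\CB(F,B)$. Its values lie in $F^\vee$, by \eqref{eq:natural} applied to right multiplications on $B$. Now \eqref{eq:tx} says that $\alpha(a)=\Theta\big((\id_F\otimes j)\eta_A(a)\big)$, which proves (c).

\medskip\noindent\emph{Proof that \textup{(c)} implies \textup{(b)}.}
By the closed graph theorem, $\alpha$ lifts to a bounded map from $A$ to $(F\otimes^h_BF^\vee)/\ker\Theta$. So there are a constant $c$, an approximate unit $(a_\lambda)$, finite rows $\bff_\lambda$ over $F$ and finite columns $\bphi_\lambda$ over $F^\vee$ such that, with $\theta_\lambda=\Theta(\bff_\lambda\odot\bphi_\lambda)$,
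\begin{equation}\label{eq:theta}
\|\bff_\lambda\|\le1,\qquad\|\bphi_\lambda\|\le c,\qquad
\|\theta_\lambda-\alpha(a_\lambda)\|_\cb\to0.
\end{equation}
In particular $\theta_\lambda\to\id_F$ pointwise. This has two consequences.

First, $\phi(f)=\lim\phi(\bff_\lambda)\bphi_\lambda(f)$, so evaluation $F^\vee\otimes^hF\to B$ has completely bounded norm at most $c$. Then $\phi\otimes a\otimes f\mapsto\phi(af)$ is completely bounded on $F^\vee\otimes^hA\otimes^hF$, and (F2) shows that the right action of $A$ on $F^\vee$ is multiplicatively bounded. Lemma \ref{lem:renorm} and associativity give
\[
F^\dagger\cong B\otimes^h_BF^\vee\otimes^h_AA
\qquad\text{and}\qquad
F\otimes^h_BF^\dagger\cong(F\otimes^h_BF^\vee)\cdot A.
\]
The first isomorphism makes $F^\dagger$ an operator bimodule. Evaluation is a completely bounded $B$-bimodule map $\epsilon:F^\dagger\otimes^h_AF\to B$.

Second, $\Theta$ is an isomorphism onto its range. Indeed, the maps $T\mapsto\bff_\lambda\odot(\bphi_\lambda\circ T)$ have completely bounded norm at most $c$. They send $\Theta(f\otimes\phi)$ to $\theta_\lambda(f)\otimes\phi$, which converges to $f\otimes\phi$.

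Since $\Theta$ is an $A$-bimodule map, we obtain a completely bounded $A$-bimodule map $\eta=\Theta^{-1}\alpha:A\to F\otimes^h_BF^\dagger$. For $w\in F\otimes^h_BF^\dagger$ one checks on elementary tensors that
\[
(\id\otimes\epsilon)(w\otimes f)=\Theta(w)f
\qquad\text{and}\qquad
(\epsilon\otimes\id)(\phi\otimes w)=\phi\circ\Theta(w).
\]
For $w=\eta(a)$ the right-hand sides are $af$ and $\phi a$. These are the triangle identities, so $\eta\otimes\id$ and $\epsilon\otimes\id$ define an adjunction \cite[IV.1]{MacLane}.

\medskip\noindent\emph{The $\sigma$-unital case.}
By (F5), (d) implies (c). For the converse we adapt the usual embedding of a countably generated Hilbert module into $\ell^2(B)$. Choose positive $h_1,h_2,\ldots\in A$ such that the partial sums of $\sum h_n^2$ form an approximate unit. By \eqref{eq:theta} there are members $\theta_n=\Theta(\bff_n\odot\bphi_n)$ of the net for which
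\[
\Delta=\sum_n\alpha(h_n)(1-\theta_n)\alpha(h_n)
\]
converges absolutely in $\CB(F,F)$, with $\|\Delta\|_\cb\le1/2$. Let $m_n$ be the length of $\bff_n$, and let $Z$ be the Hilbert $C^*$-module $\bigoplus_nB^{m_n}$. Define
\[
S:F\to Z,\quad Sf=(\bphi_n(h_nf))_n,\qquad\quad
T:Z\to F,\quad Tz=\sum_nh_n\bff_nz_n.
\]
The finite truncations of these maps are the matrix products $\operatorname{diag}(\bphi_n)\cdot(h_nf)_n$ and $[h_n]_n\cdot\operatorname{diag}(\bff_n)\cdot z$. They have completely bounded norms at most $c$ and $1$. They converge pointwise: for $S$ this is because $\sum a^*h_n^2a$ converges for all $a\in A$, and $F=A\cdot F$.

We have $TS=1-\Delta$, so $T_1=(1-\Delta)^{-1}T$ is a completely bounded left inverse of $S$. Thus $S$ is an isomorphism of $F$ onto the range $Z_0$ of the idempotent $ST_1$.

It remains to check compactness. For $\phi\in F^\vee\cdot A$ the row $[\phi(h_n\bff_n)]_n$ converges in norm, so $\phi\circ T$ is the inner product with a vector of $Z$. Since $F^\vee\circ\Delta\subseteq F^\vee\cdot A$, we likewise have $\phi\circ T_1=\langle z_\phi|\,\cdot\,\rangle$ for some $z_\phi\in Z$. The coordinates of $S$ belong to $F^\vee\cdot A$, so the bounded idempotent $ST_1$ has an adjoint on finitely supported vectors, and hence on $Z$. Therefore there is an orthogonal projection $p$ onto $Z_0$.

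For $\phi\in F^\vee\cdot A$, the isomorphism $S$ carries $\Theta(f\otimes\phi)$ to the rank-one operator $Sf\,\langle pz_\phi|\,\cdot\,\rangle$ on $Z_0$. Each $\alpha(a)$ lies in the closed span of such operators $\Theta(f\otimes\phi)$, and so (d) holds.
\end{proof}

\begin{example}\label{ex:corkscrew}
Without $\sigma$-unitality, (c) does not imply (d). We use a form of the Tychonoff corkscrew. Let $\Omega$ be the ordinal square $[0,\omega_1]^2$ with the corner $(\omega_1,\omega_1)$ deleted. Every continuous function on $\Omega$ has a limit at that corner \cite[Chapter 8]{GJ}. Form a locally compact space $X$ from copies $\Omega_1,\Omega_2,\dots$ by identifying $(\omega_1,t)\in\Omega_n$ with $(t,\omega_1)\in\Omega_{n+1}$. Put $w(x)=2^n$, where $n$ is least with $x\in\Omega_n$. Let $A=B=C_0(X)$, and let $F$ be the closure of $wC_c(X)$ in $\ell^\infty(X)$.

Given $a\in C_c(X)$, choose $\chi\in C_c(X)$ with $0\le\chi\le1$ and $\chi a=a$. A finite partition of unity gives a continuous function $v$, defined near the support of $\chi$, with $w/2\le v\le2w$. Then $\alpha(a)=\Theta(f\otimes\phi)$, where $f=wa/v$ and $\phi(g)=\chi vg/w$, and $\|f\|\|\phi\|_\cb\le4\|a\|$. Condition (c) follows by summing series.

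Suppose that $F$ had a $B$-valued inner product defining an equivalent norm. Then $\langle wg|wg\rangle=|g|^2r^2$ for all $g\in C_c(X)$, where $r$ is continuous on $X$ and $r/w$ lies between two positive constants. The limit of $r$ at the corner of $\Omega_n$ would be comparable to $2^n$. But the identifications force it to be independent of $n$.
\end{example}

\subsection{Right adjoints}

For $Y\in\OM(A)$, the algebra $B$ acts on the left of $\CB_A(F,Y)$ by $(bs)(f)=s(fb)$.

\begin{theorem}\label{thm:right}
For every nondegenerate operator $A$-$B$ bimodule $F$, the following are equivalent:
\begin{enumerate}[\rm(a)]
\item The functor $\cF:\OM(B)\to\OM(A)$ has a right adjoint.
\item The operator space $\CB_A(F,H)$ is columnar for every $H\in\HM(A)$.
\item For every $H\in\HM(A)$, the module $\cF^*H$ is isomorphic to an object of $\HM(B)$.
\item The left operator $A''$-module $F''$ is isomorphic to a left Hilbert $C^*$-module over $A''$.
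\end{enumerate}
The right adjoint is then $Y\mapsto B\cdot\CB_A(F,Y)$, renormed as in Lemma \ref{lem:renorm}.
\end{theorem}

In particular, for a $C^*$-correspondence $F$ the functor $\cF^*$ always has a right adjoint, since $\cF$ preserves Hilbert spaces. The case $A=B=\C$ is \cite[Example 3.2]{Crisp}.

\begin{example}\label{ex:point}
Let $A=C[0,1]$ act on $F=B=\C$ by evaluation at $0$. The functor $\cF$ has the right adjoint
\[
Y\mapsto\{y\in Y\mid ay=a(0)y\text{ for all }a\in A\}.
\]
There is no nonzero $A$-module map $F\to A$, so $F$ has no $A$-valued inner product. Thus the biduals in (d) cannot be omitted.

Here the right adjoint is strongly continuous, that is, it preserves pointwise convergence of bounded nets of morphisms. Yet $\cF^*$ has no left adjoint, because $(F^*)^\vee=0$. So the characterisation by strong continuity in \cite[Theorem 3.1]{Crisp} does not extend to all operator bimodules: it fails for $F^*$.
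\end{example}

\begin{proof}[Proof of Theorem \ref{thm:right}]
By (F2), $\CB_A(F,H)$ is the dual of $H^*\otimes^h_AF=(\cF^*H)^*$. So it is columnar if and only if $\cF^*H$ is, and (F6) shows that (b) and (c) are equivalent.

\medskip\noindent\emph{Proof that \textup{(a)} implies \textup{(b)}.}
Let $\cR$ be a right adjoint with counit $\epsilon$. Put $H_\infty=H\otimes\ell^2$ and $W=\CB_A(F,H_\infty)$. Inverting \eqref{eq:counit} for $X=B$ gives a bounded linear map $s\mapsto\check s$ from $W$ to $\CB_B(B,\cR H_\infty)$ such that
\[
s(fb)=\epsilon_{H_\infty}\big(f\otimes\check s(b)\big).
\]
Let $\max W$ be $W$ with its maximal operator space structure, for which bounded maps out of $W$ are completely bounded with the same norm. The formula shows that the maps $f\otimes s\mapsto s(fb)$, for $\|b\|\le1$, are uniformly completely bounded on $F\otimes^h\max W$. Letting $b$ run through an approximate unit, we find that evaluation $F\times\max W\to H_\infty$ is multiplicatively bounded.

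By (F3) we can write $s(f)=\sigma(f)u(s)$, with $u:W\to\cH$ bounded and $\sigma:F\to\Bd(\cH,H_\infty)$ completely contractive. We may assume that $u$ has dense range. The map $v:\cH\to\CB(F,H_\infty)$, $v(\zeta)=\sigma(\,\cdot\,)\zeta$, is completely contractive and satisfies $vu=\id_W$. By density it takes values in $W$.

Each $C_n(\CB_A(F,H))=\CB_A(F,H^n)$ is the range of a completely contractive projection on $W$. So Lemma \ref{lem:column} applies to $\CB_A(F,H)$.

\medskip\noindent\emph{Proof that \textup{(b)} implies \textup{(a)}.}
Let $Y\in\OM(A)$, embedded in $\Bd(K,H)$ by (F4). Identify $\CB_A(F,H)$ with a Hilbert space $\cH$ by an isomorphism. By (F1) and (F2), the maps
\begin{align*}
\sigma&:F\to\Bd(\cH,H),&\sigma(f)r&=r(f),\\
\tau&:\CB_A(F,Y)\to\Bd(K,\cH),&\tau(s)\zeta&=s(\,\cdot\,)\zeta
\end{align*}
are completely bounded. Since $s(f)=\sigma(f)\tau(s)$, evaluation $F\times\CB_A(F,Y)\to Y$ is multiplicatively bounded.

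Consequently $f\otimes b\otimes s\mapsto s(fb)$ is completely bounded on $F\otimes^hB\otimes^h\CB_A(F,Y)$. By (F2) the action of $B$ on $\CB_A(F,Y)$ is multiplicatively bounded, and Lemma \ref{lem:renorm} makes $\cR Y=B\cdot\CB_A(F,Y)$ an object of $\OM(B)$. The formula $t(x)(f)=s(f\otimes x)$ now gives a natural bijection between the maps $s\in\CB_A(\cF X,Y)$ and the maps $t\in\CB_B(X,\cR Y)$. Complete boundedness passes from $s$ to $t$ by (F2), and from $t$ to $s$ by the bound on evaluation.

\medskip\noindent\emph{Proof that \textup{(b)} implies \textup{(d)}.}
We realise $F''$ as a space of intertwining operators, as in Rieffel's description of self-dual modules \cite{RieffelMorita}. By (F4) there is a weak$^*$ continuous, completely isometric module embedding $\iota:F''\to\Bd(K,H)$. Enlarging $H$, we may assume that $A''$ acts faithfully and that $P=\Bd_A(H)$ contains isometries $v_1,v_2,\dots$ with orthogonal ranges.

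The columnar space $\CB_A(F,H)$ is a left operator $P$-module. By (F6) we may identify it with some $\cH\in\HM(P)$. Then $Z=\Bd_P(\cH,H)$ is a left Hilbert $C^*$-module over $\Bd_P(H)=A''$, with inner product $z_1z_2^*$. The map $\sigma$ defined above takes values in $Z$, and it extends to a weak$^*$ continuous, completely bounded $A''$-module map $\sigma:F''\to Z$.

Define $\tau_0\in\Bd(K,\cH)$ by $\tau_0\zeta=\iota(\,\cdot\,)\zeta|_F$. Then $\iota(f)=\sigma(f)\tau_0$ for all $f\in F''$. So $\sigma$ is an isomorphism onto its range, and the range is weak$^*$ closed by the closed range theorem.

Every weak$^*$ continuous functional on $Z$ has the form
\[
z\mapsto\sum_i\langle\xi_i|zs_i\rangle=\langle\xi|zs\rangle,
\qquad\xi=\sum_iv_i\xi_i,\quad s=\sum_iv_is_i,
\]
with $(\xi_i)$ and $(s_i)$ square-summable. Suppose that it vanishes on $\sigma(F)$, so that $\xi\perp s(F)$. The projection $p\in P$ onto the closure of $s(F)$ satisfies $ps=s$ and $p\xi=0$. Hence $\langle\xi|zs\rangle=\langle p\xi|zs\rangle=0$ for all $z\in Z$. It follows that $\sigma$ is onto.

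\medskip\noindent\emph{Proof that \textup{(d)} implies \textup{(b)}.}
Suppose that $F''$ is isomorphic to a left Hilbert $C^*$-module $Z$. Weak$^*$ continuous extension embeds $\CB_A(F,H)$ completely isometrically in
\[
\CB_{A''}(F'',H)\cong\big((Z^*\otimes^h_{A''}H)^*\big)'.
\]
This space is columnar by (F5) and (F1), and so are its closed subspaces.
\end{proof}

\begin{remark}
The involutions of $A$ and $B$ were not used for the equivalence of (a), (b) and (c) in Theorem \ref{thm:left}, nor for that of (a) and (b) in Theorem \ref{thm:right}. These equivalences hold, with the same proofs, for operator algebras with contractive approximate units. In that setting $\HM$ denotes the nondegenerate completely contractive representations.
\end{remark}

\subsection{Correspondences of finite index}

Now let $F$ be a nonzero $C^*$-correspondence, and put $D=\Cpt_B(F)$. The left action is a nondegenerate $*$-homomorphism $\alpha:A\to M(D)$, and it extends to a unital normal $*$-homomorphism $\alpha:A''\to D''$. Functionals on $A$ and $D$ will be extended normally to the biduals. By (F5), $\cF$ restricts to a functor $\cF_{\HM}:\HM(B)\to\HM(A)$.

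The \emph{Pimsner--Popa index} $\ind(E)$ of a conditional expectation $E$ is the least $c\le\infty$ such that $x\le cE(x)$ for all positive $x$ \cite{PP}. We need the following theorem of Popa \cite[Theorem 1.1.6]{Popa} and of Frank and Kirchberg \cite[Theorem 1]{FK}.
\begin{enumerate}[\rm(F1)]\setcounter{enumi}{6}
\item If $\ind(E)<\infty$, then $cE-\id$ is completely positive for some $c<\infty$.
\end{enumerate}

Recall the constant $\kappa(F)$ defined by \eqref{eq:kappa}. The next proposition is proved in the appendix.

\begin{proposition}\label{prop:kappa}
One has
\begin{equation}\label{eq:dual}
\kappa(F)=\sup\sum_{i=1}^n\phi_i(k_i),
\end{equation}
where the supremum is over all $n$, all positive $k_i\in D$ with $\|\sum k_i\|\le1$, and all positive functionals $\phi_i$ on $D$ such that the functionals $\phi_i\circ\alpha$ on $A$ have a common upper bound $\omega$ with $\|\omega\|\le1$.

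Moreover $\kappa(F)$ is the infimum of $\ind(E)$ over all normal conditional expectations $E:D''\to\alpha(A'')$. This infimum is attained when it is finite.
\end{proposition}

\begin{theorem}\label{thm:index}
For a nonzero $C^*$-correspondence $F$ from $A$ to $B$, the following are equivalent:
\begin{enumerate}[\rm(a)]
\item The functor $\cF:\OM(B)\to\OM(A)$ has a right adjoint.
\item The functor $\cF_{\HM}$ has a right adjoint or, equivalently, a left adjoint.
\item $\kappa(F)<\infty$.
\item There is a normal conditional expectation $E:\Cpt_B(F)''\to\alpha(A'')$ with $\ind(E)<\infty$.
\end{enumerate}
The least possible value of $\ind(E)$ in \textup{(d)} is $\kappa(F)$.
\end{theorem}

\begin{proof}
Since $\cF_{\HM}(t^*)=\cF_{\HM}(t)^*$, a morphism $\cF K\to H$ is universal if and only if its adjoint operator $H\to\cF K$ is universal. So the two versions of (b) are equivalent. Proposition \ref{prop:kappa} gives the equivalence of (c) and (d), and the last assertion.

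Assume (a). For $H\in\HM(A)$, Theorem \ref{thm:right} shows that $\cR H\cong B\cdot\CB_A(F,H)$ is columnar. By (F6) it is isomorphic to an object of $\HM(B)$. The subcategories $\HM$ are full, so (b) follows.

Assume (b). Let $H$ and $L$ be the universal representations of $A$ and $D$. We have $L\cong F\otimes_BK$, where $K=F^*\otimes_DL$. Let $\eta:H\to F\otimes_BK_0$ be the unit, at $H$, of a left adjoint to $\cF_{\HM}$. As in Section \ref{subsec:units}, there is a constant $c$ such that every contraction $T\in\Bd_A(H,L)$ equals $(1\otimes t)\eta$ for some $t\in\Bd_B(K_0,K)$ with $\|t\|\le c$. So for positive $k\in D$,
\[
T^*kT=\eta^*(k\otimes t^*t)\eta\le c^2\,\eta^*(k\otimes1)\eta.
\]
Take $k_i$, $\phi_i$ and $\omega$ as in \eqref{eq:dual}. Represent $\omega$ by a vector $\xi\in H$, and $\phi_i$ by $\zeta_i\in L$. Since $\phi_i\circ\alpha\le\omega$, there are contractions $T_i\in\Bd_A(H,L)$ with $T_i\xi=\zeta_i$. Hence
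\[
\sum\phi_i(k_i)=\sum\langle\xi|T_i^*k_iT_i\xi\rangle\le c^2\|\eta\|^2,
\]
and (c) follows.

Finally assume (d), and choose $c$ as in (F7). The spaces $F''$ and $D''$ are corners in the bidual of the linking algebra of $F$, so $fg^*\in D''$ for $f,g\in F''$. Identify $\alpha(A'')$ with a direct summand of $A''$. Then $(f,g)\mapsto E(fg^*)$ is a left $A''$-valued inner product on $F''$. Applying $E$ entrywise, we have
\[
c^{-1}\|\bff\|^2\le\|E(\bff\bff^*)\|\le\|\bff\|^2\qquad(\bff\in M_n(F'')).
\]
So condition (d) of Theorem \ref{thm:right} holds, and $\cF$ has a right adjoint.
\end{proof}

\section{Applications}

\subsection{Operator spaces and commutative algebras}

The case $A=B=\C$ of Theorems \ref{thm:left} and \ref{thm:right} reads as follows.

\begin{corollary}
Let $F$ be an operator space. The functor $X\mapsto F\otimes^hX$ on operator spaces has a left adjoint if and only if $F$ is finite-dimensional. It has a right adjoint if and only if $F$ is isomorphic to a row Hilbert space.\hfill\qed
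\end{corollary}

Pulling modules back along a nondegenerate $*$-homomorphism $A\to M(B)$ is the same as tensoring with the correspondence $F=B$, for which $D=B$.

\begin{corollary}
Let $q:X\to Y$ be a continuous map of nonempty locally compact Hausdorff spaces. The induced functor $\OM(C_0(X))\to\OM(C_0(Y))$ has a right adjoint if and only if $N=\sup_y|q^{-1}(y)|$ is finite.
\end{corollary}

\begin{proof}
We show that the supremum \eqref{eq:dual} equals $N$. Point masses in one fibre, paired with bump functions with disjoint supports, show that it is at least $N$. Conversely, given $k_i$, $\phi_i$ and $\omega$, let $m_i(y)$ be the maximum of $k_i$ on $q^{-1}(y)$, or zero if the fibre is empty. The functions $m_i$ are upper semicontinuous and $\sum m_i\le N$. Therefore $\sum\phi_i(k_i)\le\sum\int m_i\,d\omega\le N$.
\end{proof}

\subsection{Induction and restriction for locally compact groups}

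In this subsection $H$ is a closed subgroup of a locally compact group $G$. The functor $\Res^G_H$ is the pullback along $C^*(H)\to M(C^*(G))$. The functor $\Ind_H^G$ is the tensor product with Rieffel's correspondence from $C^*(G)$ to $C^*(H)$. For the latter, $D=C_0(G/H)\rtimes G$, and $\alpha$ is the canonical map $C^*(G)\to M(D)$ \cite{Rieffel}.

On operator modules, $\Ind_H^G$ has a left adjoint exactly when $H$ is cocompact, and $\Res^G_H$ exactly when $H$ is open \cite[Corollary 4.3]{Crisp}. The remaining adjoints are all governed by a single condition.

\begin{corollary}\label{cor:groups}
The following are equivalent:
\begin{enumerate}[\rm(a)]
\item $[G:H]<\infty$.
\item $\Ind_H^G$ has a right adjoint on operator modules.
\item $\Ind_H^G$ has a left or a right adjoint on unitary representations.
\item $\Res^G_H$ has a right adjoint on operator modules.
\item $\Res^G_H$ has a left or a right adjoint on unitary representations.
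\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{thm:index}, (b) is equivalent to (c), and (d) to (e). A closed subgroup of finite index is open, and the classical Frobenius reciprocity maps give (c) and (e) in that case.

Assume (b), so that Rieffel's correspondence $F$ has $\kappa(F)<\infty$. Let $g_1H,\dots,g_nH$ be distinct cosets. Choose a neighbourhood $U$ of the identity, and functions $f_i\in C_c(G/H)$ with disjoint supports, such that $0\le f_i\le1$ and $f_i=1$ on $Ug_iH$. Let $D$ act on $L^2(G)$ by multiplication and left translation. Take a unit vector supported in $U$, and let $\xi_i$ be its unitary right translate supported in $Ug_i$.

Left and right translations commute, so the vector states $\phi_i$ of the $\xi_i$ all agree on $C^*(G)$. For a positive contraction $u\in D$ put $k_i=f_iuf_i$. Then $\sum k_i\le1$, and $\phi_i(k_i)=\phi_i(u)$ tends to $1$ as $u$ runs through an approximate unit. By \eqref{eq:dual} we have $n\le\kappa(F)$, which proves (a).

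Assume (d). By Theorem \ref{thm:index} and (F7), there is a conditional expectation $E$ from $C^*(G)''$ onto the image of $C^*(H)''$ such that $cE-\id$ is completely positive for some $c$. Let $Hg_1,\dots,Hg_n$ be distinct cosets, and choose an open neighbourhood $U$ of the identity for which the sets $Hg_iU$ are disjoint. Take a unit vector $\xi\in L^2(G)$ supported in $U$, and let $\xi_i=g_i\xi$ be its left translates.

The vectors $\xi_i$ lie in the mutually orthogonal subspaces $L^2(Hg_iU)$, which are invariant under the range of $E$. The matrix $[g_ig_j^{-1}]$ is positive, so
\[
n^2=\sum_{i,j}\langle\xi_i|g_ig_j^{-1}\xi_j\rangle
\le c\sum_{i,j}\langle\xi_i|E(g_ig_j^{-1})\xi_j\rangle=cn.
\]
Thus $n\le c$, and again (a) holds.
\end{proof}

\subsection{A right adjoint to parabolic induction}

Let $P$ be a parabolic subgroup, with Levi factor $L$, of a real reductive group $G$ in the class considered in \cite{CCH}. Parabolic induction of tempered representations is the tensor product with a $C^*$-correspondence $F_P$ from $C^*_r(G)$ to $C^*_r(L)$.

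\begin{corollary}\label{cor:parabolic}
The functor $\Ind_P^G:\OM(C^*_r(L))\to\OM(C^*_r(G))$ has the right adjoint
\[
Y\mapsto C^*_r(L)\cdot\CB_{C^*_r(G)}(F_P,Y).
\]
\end{corollary}

\begin{proof}
Clare, Crisp and Higson \cite{CCH} proved that parabolic induction has a two-sided adjoint on tempered unitary representations. Apply Theorems \ref{thm:index} and \ref{thm:right}.
\end{proof}

\section*{Appendix: The constant $\kappa$ is the least Pimsner--Popa index}

We prove Proposition \ref{prop:kappa}. Write $\kappa=\kappa(F)$, and note that $\kappa\ge1$. Let $\mu$ be the supremum in \eqref{eq:dual}, and let $\tilde A=A+\C1\subseteq A''$. We shall show that $\kappa\le\mu\le\ind(E)$ for every normal expectation $E$, and then, when $\kappa<\infty$, construct an $E$ with $\ind(E)\le\kappa$.

\subsection*{The two inequalities}

Let $E$ have finite index, and regard its values as lying in a direct summand of $A''$. For $k_i$, $\phi_i$ and $\omega$ as in \eqref{eq:dual},
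\[
\sum\phi_i(k_i)\le\ind(E)\sum\omega(E(k_i))\le\ind(E).
\]
So $\mu\le\ind(E)$.

Next let $c>\mu$, and let $k_1,\dots,k_n\in D$ be positive with $\|\sum k_i\|\le1$. We claim that the convex set
\[
\Big\{\Big(\alpha(a_1)-k_1,\ \dots,\ \alpha(a_n)-k_n,\ c-\sum a_i\Big)\ \Big|\ a_i\in\tilde A_+\Big\}
\]
meets the positive cone of $M(D)^n\oplus\tilde A$. That cone has nonempty interior in the self-adjoint part. So if the claim fails, there is a nonzero positive functional $(\phi_1,\dots,\phi_n,\omega)$ with
\[
\sum(\phi_i\circ\alpha-\omega)(a_i)+c\,\omega(1)\le\sum\phi_i(k_i)
\qquad\text{for all }a_i\in\tilde A_+.
\]
This forces $\phi_i\circ\alpha\le\omega$. In particular $\omega\ne0$, and we may assume $\omega(1)=1$. Then $\sum\phi_i(k_i)\ge c$. The normal extension of $\phi_i|_D$ is dominated by $\phi_i$ on $M(D)$, so the restrictions $\phi_i|_D$ are allowed in \eqref{eq:dual}. This contradicts $c>\mu$, and proves the claim.

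The claim gives \eqref{eq:kappa} with $a_i\in\tilde A$. To obtain elements of $A$, use Cohen's theorem to write $k_i^{1/2}=\alpha(b)d_i$, with a single contraction $b\in A$ and with $d_i\in D$ as close as we like to $k_i^{1/2}$. Apply the claim, after scaling, to the elements $d_id_i^*$, and replace each resulting $a_i$ by $ba_ib^*$. This proves $\kappa\le\mu$.

\subsection*{Construction of the expectation}

Assume $\kappa<\infty$. Let $z\in A''$ be the central support of a state of $A$. The main task is to construct a completely positive $A$-bimodule map $\Psi_z:D\to A''z$ such that
\begin{equation*}\tag{$*$}
\|\Psi_z\|\le\kappa\qquad\text{and}\qquad
\alpha(z)k\alpha(z)\le\alpha(\Psi_z(k))\quad(k\in D_+).
\end{equation*}
We first find a map with values in $\Bd(H)$, for a suitable representation $H$. We then force its values into $A''z$ by showing that a certain minimiser is unique. This use of minimality is in the spirit of Hiai's minimal expectation for subfactors \cite{Hiai}, where an expectation of finite index is given at the outset.

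\medskip\noindent\emph{Step 1: a representation.}
The algebra $A''z$ has a faithful normal representation $H$, with a cyclic unit vector $\xi$, in which every normal positive functional is a vector functional. Indeed, its finite summand has a faithful normal finite trace, and there we use the GNS representation of the trace. Its properly infinite summand has a faithful normal cyclic representation $(H_0,\xi_0)$, and there we use $H_0\otimes\ell^2$. The latter has the cyclic vector $\sum2^{-j}v_j\xi_0\otimes e_j$, where the $v_j$ are isometries in that summand with orthogonal ranges. Let $H$ be the direct sum of the two.

Let $\omega$ be the vector state of $\xi$, and put $P=\Bd_A(H)$. The vector $\xi$ is separating for $P$, so $P$ is $\sigma$-finite. By type decomposition \cite[Section V.1]{Takesaki},
\[
P=P_1\oplus\big(P_2\mathbin{\overline\otimes}\Bd(\ell^2)\big)\oplus P_3,
\]
with $P_1$ and $P_2$ finite and $P_3$ of type III. Let $\Gamma$ be the locally finite group of finitary signed permutation matrices in $\Bd(\ell^2)$, regarded as unitaries in $P$ that are trivial on the other summands. The commutant of $\Gamma$ in $P$ is $P_0=P_1\oplus P_2\oplus P_3$, and $\Gamma$ and $P_0$ together generate $P$.

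We shall need the following averaging property: \emph{if $d\in P_0$ is positive and nonzero, then some convex combination of its unitary conjugates dominates a nonzero positive central element of $P_0$.} If $d$ has a nonzero component in the finite summand, Dixmier's theorem gives a convex combination close to the centre-valued trace of that component, and we cut down by a spectral projection of the trace. Otherwise $d\ge\delta p$ for some $\delta>0$ and some nonzero projection $p\in P_3$, with central support $e$. After halving $p$ we may assume that $e-p$ also has central support $e$. Then $p$ and $e-p$ are equivalent, because $P_3$ is $\sigma$-finite and of type III. A unitary $u$ exchanging them satisfies $d+u^*du\ge\delta e$.

\medskip\noindent\emph{Step 2: a dominating functional.}
On the self-adjoint part of $D$ define the sublinear functional
\[
\bar\omega(k)=\inf\{\omega(a)\mid a\in\tilde A_+,\ k\le\alpha(a)\}.
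\]
For positive $k_1,\dots,k_n$ we have $\sum\bar\omega(k_i)\le\kappa\,\bar\omega(\sum k_i)$. To see this, suppose that $\sum k_i\le\alpha(a)$ with $a\in\tilde A_+$ invertible, and let $c>\kappa$. Apply \eqref{eq:kappa} to the elements $\alpha(a)^{-1/2}k_i\alpha(a)^{-1/2}$. The resulting $a_i$ satisfy $k_i\le\alpha(a^{1/2}a_ia^{1/2})$ and $\sum a^{1/2}a_ia^{1/2}\le ca$. So $\sum\bar\omega(k_i)\le c\,\omega(a)$, as required.

Thus the superadditive, positively homogeneous function
\[
k\mapsto\sup\Big\{\sum\bar\omega(k_i)\ \Big|\ k_i\in D_+,\ \sum k_i=k\Big\}
\]
on $D_+$ is dominated by $\kappa\bar\omega$. The sandwich form of the Hahn--Banach theorem gives a positive functional $\phi$ on $D$ with $\bar\omega\le\phi\le\kappa\bar\omega$ on $D_+$.

Let $(L_0,\zeta_0)$ be the GNS representation of $\phi$. For $a\in A_+$ and a positive contraction $u\in D$ we have $\phi(\alpha(a)^{1/2}u\,\alpha(a)^{1/2})\le\kappa\omega(a)$. So $\phi\circ\alpha\le\kappa\omega$, and there is an operator $\eta\in\Bd_A(H,L_0)$ with $\eta\xi=\zeta_0$ and $\|\eta\|^2\le\kappa$. It has a universal property:
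\begin{itemize}
\item[(U)] For every $L\in\HM(D)$ and $T\in\Bd_A(H,L)$ there is a unique $\tilde T\in\Bd_D(L_0,L)$ with $\tilde T\eta=T$. It satisfies $\|\tilde T\|\le\|T\|$.
\end{itemize}
Indeed, let $\|T\|\le1$. If $0\le k\le\alpha(a)$ with $a\in\tilde A_+$, then $\langle T\xi|kT\xi\rangle\le\|Ta^{1/2}\xi\|^2\le\omega(a)$. So the vector functional of $T\xi$ is dominated on $D_+$ by $\bar\omega$, and hence by $\phi$. We may therefore put $\tilde T(k\zeta_0)=kT\xi$.

\medskip\noindent\emph{Step 3: a fixed point.}
Let $Q=\Bd_D(L_0)$, and define a normal positive map $\beta:Q\to P$ by $\beta(q)=\eta^*q\eta$. Applying (U) to $q^{1/2}\eta$ shows that $\|q\|\le\|\beta(q)\|$ for $q\ge0$. Applying (U) to $\eta t$, for $t\in P$, gives a unital homomorphism $\rho:P\to Q$ with $\rho(t)\eta=\eta t$. It need not preserve adjoints. The unitary group of $P$ acts on $Q$ by
\[
y^u=\rho(u)^*y\rho(u),\qquad\text{and}\qquad\beta(y^u)=u^*\beta(y)u.
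\]

Consider the invariant sets
\[
\Sigma=\{q\in Q_+\mid\beta(q)\le1\},\qquad
\cC=\{y\in Q_+\mid\beta(y)\le\kappa,\ y\ge q\text{ for all }q\in\Sigma\}.
\]
We have $1\in\cC$ and $\kappa^{-1}1\in\Sigma$, and every $y\in\cC$ satisfies $\kappa^{-1}\le y\le\kappa$. The set $\cC$ is convex and weak$^*$ compact. By averaging over finite subgroups and using compactness, the set $\cC_0$ of its $\Gamma$-fixed points is nonempty. It is invariant under the unitaries of $P_0$, and $\beta(\cC_0)\subseteq P_0$.

For $y_1,y_2\in\cC_0$ let $h=2(y_1^{-1}+y_2^{-1})^{-1}$ be the harmonic mean. Then
\begin{equation*}\tag{$**$}
\tfrac12(y_1+y_2)-h=\tfrac12(y_1-y_2)(y_1+y_2)^{-1}(y_1-y_2)\ge0.
\end{equation*}
The condition $q\le y$ is equivalent to $\|q^{1/2}y^{-1}q^{1/2}\|\le1$, so $h$ dominates $\Sigma$. Harmonic means commute with the maps $y\mapsto y^u$. Hence $h\in\cC_0$.

Now consider the pairs $(y,w)$ with $y\in\cC_0$, $w$ central in $P_0$, and $\beta(y)\le w\le\kappa$. They form a nonempty weak$^*$ compact set. Choose a pair that minimises $\langle\xi|w\xi\rangle$. We claim that $y^u=y$ for every unitary $u\in P_0$.

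Suppose not, and let $h$ be the harmonic mean of $y$ and $y^u$. Both $\beta(y)$ and $\beta(y^u)$ are at most $w$, and $\beta$ is faithful. So $(**)$ gives $\beta(h)\le w-d$ for some nonzero positive $d\in P_0$. By the averaging property in Step 1, some convex combination $y_0\in\cC_0$ of elements $h^v$, with $v\in P_0$ unitary, satisfies $\beta(y_0)\le w-w_0$, where $w_0$ is central, positive and nonzero. Since $\xi$ is separating, the pair $(y_0,w-w_0)$ contradicts minimality. This proves the claim.

\medskip\noindent\emph{Step 4: the maps $\Psi_z$.}
Put $\Psi_z(k)=\eta^*yk\eta$. Since $y$ commutes with $D$, this is a completely positive $A$-bimodule map $D\to\Bd(H)$, of norm at most $\|\beta(y)\|\le\kappa$. We have $u^*\Psi_z(k)u=\eta^*y^uk\eta$ for unitaries $u\in P$. So $\Psi_z(k)$ commutes with $\Gamma$ and with $P_0$, and hence with $P$. Thus $\Psi_z(k)\in A''z$.

Let $L\in\HM(D)$ and $\zeta\in\alpha(z)L$. By Step 1, some $\xi_1\in H$ defines the same functional on $A''$ as $\zeta$. So there is a partial isometry $T\in\Bd_A(H,L)$ with $T\xi_1=\zeta$. The element $q=\tilde T^*\tilde T$ lies in $\Sigma$, and so $q\le y$. For positive $k\in D$ we get
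\[
\langle\zeta|k\zeta\rangle=\langle\eta\xi_1|qk\eta\xi_1\rangle
\le\langle\xi_1|\Psi_z(k)\xi_1\rangle=\langle\zeta|\alpha(\Psi_z(k))\zeta\rangle.
\]
This proves $(*)$.

\medskip\noindent\emph{Step 5: passage to the limit.}
The central supports $z$ of states form a net increasing to $1$. Let $\Psi:D\to A''$ be a point-weak$^*$ cluster point of the maps $\Psi_z$, and extend it normally to $D''$. It is a completely positive $A''$-bimodule map of norm at most $\kappa$. By $(*)$ and Kaplansky's density theorem, $x\le\alpha(\Psi(x))$ for all positive $x\in D''$.

The element $g=\alpha(\Psi(1))$ is central in $\alpha(A'')$, and $1\le g\le\kappa$. So $E=g^{-1}\alpha\circ\Psi$ is a normal conditional expectation onto $\alpha(A'')$. It satisfies $x\le gE(x)\le\kappa E(x)$ for all positive $x$, which completes the proof of Proposition \ref{prop:kappa}.\hfill\qed

\end{document}
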